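\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Bin}{B_r^{\mathrm{in}}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Generalized Sphere Packing Bound for the $Z$~Channel:
A Short Proof for All Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized sphere packing bound of Fazeli, Vardy, and Yaakobi is the
least total weight of a fractional transversal of the error balls of a
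channel. For the $Z$ channel, they described a weight assignment by a
recursion, proved that it is feasible and optimal for each radius
$r\leq 20$, and conjectured the same for every $r$. Their proof combines
estimates on sums of mixed sign with a separate computation for each radius.

This paper gives a short proof that needs no estimates and no computation,
and that holds for all radii. First, subtracting two consecutive equations
of the recursion gives a recursion with positive coefficients, so the
weights are nonnegative. Next, the weights for length $n-1$, read in
reverse order, solve the dual linear program for length $n$. One lemma thus
yields both feasibility and optimality, and the conjecture follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

The sphere packing bound rests on the fact that the error balls around the
words of a code are disjoint. When all balls have the same size, it is
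enough to divide the size of the space by the size of one ball. When the
sizes vary, one can instead place nonnegative weights on the words so that
every ball carries weight at least one. The total weight then bounds the
size of any code. Kulkarni and Kiyavash~\cite{KK13} used this method for the
deletion channel. Fazeli, Vardy, and Yaakobi~\cite{FVY} developed it for
arbitrary channels, and named the least possible total weight the
\term{generalized sphere packing bound}. A general treatment was also given
by Cullina and Kiyavash~\cite{CK16}.

The central case study of~\cite{FVY} is the $Z$ channel, in which an error
turns a $1$ into a $0$. The main result on it~\cite[Theorem~9]{FVY} states
that a certain recursively defined vector $\bfw^*$ is an optimal weight
assignment whenever the radius $r$ is at most $20$. The proof expresses
$\bfw^*$ through an auxiliary sequence whose terms change sign. An
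exponential bound on this sequence gives $w_k^*\geq 0$ for $k\geq 3r-1$.
The remaining indices are handled by a tail estimate and a computation, one
radius at a time. A second round of explicit formulas, estimates, and
computations shows that the dual multipliers are nonnegative. The statement
for general $r$ is left as a conjecture, and we know of no later proof of it
or of the range $r\leq 20$. This raises the question: \term{is there one
reason, valid for every radius, why all these numbers are nonnegative?}

An equivalent linear program had appeared earlier in the study of the
asymmetric covering codes of Cooper, Ellis, and Kahng~\cite{CEK02}.
Applegate, Rains, and Sloane~\cite[Theorem~2]{ARS03} solved it for $r=1$.
They wrote the primal and dual constraints with one and the same operator,
and exhibited solutions of both in terms of partial sums of the exponential
series. The symmetry between the two programs, which we use below, is thus
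already visible in their work for radius one.

Our goal is to answer the question above, and thereby to prove
\cite[Theorem~9]{FVY} for all $r$. The vector $\bfw^*$ and the plan of
certifying it by dual multipliers are due to~\cite{FVY}, and our
certificate is the same as theirs up to normalization. We contribute two
observations, which replace all of the analysis.
\begin{enumerate}
\item By Pascal's rule, the difference of two consecutive equations
defining $\bfw^*$ expresses each weight as a positive combination of the
weights that follow it.
\item The dual multipliers for length $n$ come from the \emph{same}
recursion for length $n-1$. Hence they need no separate study.
\end{enumerate}
No result from the works cited above is used in the proof.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:Z} states the
theorem and contains its entire proof. Section~\ref{sec:further} collects
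some by-products, and Section~\ref{sec:conclusion} closes with a remaining
question.

\section{Definitions and Preliminaries}\label{sec:def}

Fix positive integers $n$ and $r$. We write $|\bfx|$ for the Hamming weight
of a word $\bfx\in\{0,1\}^n$, and $\bfy\leq\bfx$ if $y_i\leq x_i$ for all
$i$. The \term{ball} around $\bfx$ and the \term{in-ball} around $\bfy$ are
\begin{align*}
B_r(\bfx)&=\{\bfy\ :\ \bfy\leq\bfx,\ |\bfx|-|\bfy|\leq r\},\\
\Bin(\bfy)&=\{\bfx\ :\ \bfy\in B_r(\bfx)\}.
\end{align*}
Let $\cH_{n,r}$ be the hypergraph on $\{0,1\}^n$ whose edges are the balls.
A \term{fractional transversal} of $\cH_{n,r}$ is a function
$w:\{0,1\}^n\to[0,\infty)$ such that
$\sum_{\bfy\in B_r(\bfx)}w(\bfy)\geq 1$ for every $\bfx$. The generalized
sphere packing bound $\tau^*(\cH_{n,r})$ is the minimum of
$\sum_{\bfy}w(\bfy)$ over all fractional transversals.

For a real sequence $\bfv=(v_0,v_1,\ldots)$ and $\ell\geq 0$, put
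\[
S_\ell(\bfv)=\sum_{k=\max\{0,\ell-r\}}^{\ell}\binom{\ell}{k}v_k .
\]
A word of Hamming weight $\ell$ lies above exactly $\binom{\ell}{k}$ words
with $k$ ones. Likewise, a word with $\ell$ zeros lies below exactly
$\binom{\ell}{k}$ words with $k$ zeros. Therefore,
\begin{align}
\sum_{\bfy\in B_r(\bfx)}v_{|\bfy|}&=S_{|\bfx|}(\bfv),\label{eq:down}\\
\sum_{\bfx\in \Bin(\bfy)}v_{n-|\bfx|}&=S_{n-|\bfy|}(\bfv).\label{eq:up}
\end{align}

We identify a vector $\bfw=(w_0,\ldots,w_n)$ with the function
$\bfy\mapsto w_{|\bfy|}$. By~\eqref{eq:down}, restricting the minimization
to such functions gives the linear program studied in~\cite{FVY}:
\begin{equation}\label{eq:LP}
\min\bigg\{\sum_{k=0}^n\binom{n}{k}w_k :
\bfw\geq\zero,\ S_\ell(\bfw)\geq 1,\ 0\leq\ell\leq n\bigg\}.
\end{equation}

\section{The $Z$ Channel}\label{sec:Z}

The following is \cite[Theorem~9]{FVY} without the hypothesis $r\leq 20$.

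\begin{theorem}\label{thm:main}
Let $n,r\geq 1$. Define $\bfw^*=(w_0^*,\ldots,w_n^*)$ by $w_0^*=1$, by
$w_k^*=0$ for $k>\max\{n-r,0\}$, and by
\begin{equation}\label{eq:rec}
w_k^*=\bigg(1-\sum_{i=1}^{r}\binom{k+r}{r-i}w_{k+i}^*\bigg)
\bigg/\binom{k+r}{r}
\end{equation}
for $1\leq k\leq n-r$. Then $\bfw^*$ is a fractional transversal of
$\cH_{n,r}$ of minimum total weight. In particular, it
solves~\eqref{eq:LP}, and
\[
\tau^*(\cH_{n,r})=\sum_{k=0}^n\binom{n}{k}w_k^* .
\]
\end{theorem}

If $n\leq r$, then $\bfw^*=(1,0,\ldots,0)$, and the theorem holds because
every ball contains $\zero$ and $B_r(\zero)=\{\zero\}$. From now on, let
$n>r$. We prove one lemma and apply it twice, with $m=n$ for the transversal
property and with $m=n-1$ for optimality.

\subsection{Positivity of the recursion}

For $m\geq r$, let $\bfv^{(m)}$ be the sequence $\bfv$ that satisfies
\begin{equation}\label{eq:v}
\begin{aligned}
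v_k&=0 &&\text{for } k>m-r,\\
S_\ell(\bfv)&=1 &&\text{for } r\leq\ell\leq m .
\end{aligned}
\end{equation}
It exists and is unique, since the equation $S_{k+r}(\bfv)=1$ determines
$v_k$ from $v_{k+1},\ldots,v_{k+r}$.

\begin{lemma}\label{lem:pos}
The sequence $\bfv=\bfv^{(m)}$ has $v_k>0$ for $0\leq k\leq m-r$. Moreover,
$S_\ell(\bfv)\leq 1$ for $0\leq\ell<r$.
\end{lemma}

\begin{IEEEproof}
The equation $S_m(\bfv)=1$ gives $v_{m-r}=1/\binom{m}{r}>0$. Now let
$0\leq k<m-r$ and $\ell=k+r$. Then $S_\ell(\bfv)=S_{\ell+1}(\bfv)$, that is,
\[
\sum_{j=k}^{\ell}\binom{\ell}{j}v_j
=\sum_{j=k+1}^{\ell+1}\binom{\ell+1}{j}v_j .
\]
Move the terms with $j>k$ to the right-hand side and use Pascal's rule
$\binom{\ell+1}{j}-\binom{\ell}{j}=\binom{\ell}{j-1}$. This gives
\begin{equation}\label{eq:key}
\binom{\ell}{k}v_k=\sum_{j=k+1}^{\ell+1}\binom{\ell}{j-1}v_j .
\end{equation}
All coefficients in~\eqref{eq:key} are positive, so $v_k>0$ by downward
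induction on $k$. Finally, for $0\leq\ell<r$, nonnegativity gives
\begin{equation}\label{eq:small}
S_\ell(\bfv)=\sum_{k=0}^{\ell}\binom{\ell}{k}v_k
\leq\sum_{k=0}^{r}\binom{r}{k}v_k=S_r(\bfv)=1 .
\end{equation}
\end{IEEEproof}

\subsection{Transversal property of $\bfw^*$}

Since $\binom{k+r}{r-i}=\binom{k+r}{k+i}$, the recursion~\eqref{eq:rec} says
that $S_{k+r}(\bfw^*)=1$ for $1\leq k\leq n-r$. Hence $w_k^*=v_k^{(n)}$ for
$1\leq k\leq n$, and $\bfw^*\geq\zero$ by Lemma~\ref{lem:pos}.
By~\eqref{eq:down}, each ball $B_r(\bfx)$ with $|\bfx|>r$ has weight exactly
$1$. Every other ball contains $\zero$, whose weight is $1$. Thus $\bfw^*$
is a fractional transversal.

\subsection{Optimality of $\bfw^*$}

Let $\bfu=\bfv^{(n-1)}$, so that $u_k=0$ for $k\geq n-r$. Define a function
$z$, which is nonnegative by Lemma~\ref{lem:pos}, by
\[
z(\zero)=1,\qquad z(\bfx)=u_{n-|\bfx|}\quad\text{for }\bfx\neq\zero,
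\]
and put $L(\bfy)=\sum_{\bfx\in\Bin(\bfy)}z(\bfx)$. Note that $z(\bfx)=0$ for
$1\leq|\bfx|\leq r$, and so $L(\zero)=1$. For $\bfy\neq\zero$ we have
$\zero\notin\Bin(\bfy)$, so~\eqref{eq:up} gives
$L(\bfy)=S_{n-|\bfy|}(\bfu)$. By~\eqref{eq:v} and Lemma~\ref{lem:pos} with
$m=n-1$, it follows that
\[
L(\bfy)=1\ \text{ if }|\bfy|\leq n-r,\qquad
L(\bfy)\leq 1\ \text{ otherwise}.
\]
Hence every fractional transversal $w$ satisfies
\begin{equation}\label{eq:chain}
\begin{aligned}
\sum_{\bfy}w(\bfy)&\geq\sum_{\bfy}L(\bfy)\,w(\bfy)\\
&=\sum_{\bfx}z(\bfx)\sum_{\bfy\in B_r(\bfx)}w(\bfy)
\ \geq\ \sum_{\bfx}z(\bfx).
\end{aligned}
\end{equation}
For $\bfw^*$, the first inequality is an equality because $w^*_k=0$ for
$k>n-r$. The second is an equality because $z(\bfx)\neq 0$ only if
$\bfx=\zero$ or $|\bfx|>r$, and these balls have weight exactly $1$. So
$\bfw^*$ attains the lower bound~\eqref{eq:chain}, and
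Theorem~\ref{thm:main} is proved.\hfill$\blacksquare$

\begin{example}
Let $n=6$ and $r=2$. Omitting trailing zeros,
\[
\bfv^{(6)}=\big(\tfrac{22}{45},\tfrac15,\tfrac19,\tfrac1{15},\tfrac1{15}\big),
\qquad
\bfv^{(5)}=\big(\tfrac12,\tfrac15,\tfrac1{10},\tfrac1{10}\big).
\]
Table~\ref{table:ex} lists the resulting functions by Hamming weight. Both
$\bfw^*$ and $z$ sum to $31/5$ over $\{0,1\}^6$. Rounding down gives the
value $6$ reported in~\cite[Table~II]{FVY}.\hfill$\Box$
\end{example}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{$Z$ channel: the two optimal solutions for $n=6$, $r=2$}
\label{table:ex}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
Hamming weight & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline\hline
$\bfw^*$ & 1 & $\frac15$ & $\frac19$ & $\frac1{15}$ & $\frac1{15}$ & 0 & 0\\
weight of the ball & 1 & $\frac65$ & $\frac{68}{45}$ & 1 & 1 & 1 & 1\\ \hline
$z$ & 1 & 0 & 0 & $\frac1{10}$ & $\frac1{10}$ & $\frac15$ & $\frac12$\\
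$L$ & 1 & 1 & 1 & 1 & 1 & $\frac7{10}$ & $\frac12$\\ \hline
\end{tabular}
\end{table}

\section{Further Results and Observations}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Uniqueness}

\begin{corollary}
If $n\geq r+2$, then $\bfw^*$ is the only optimal solution
of~\eqref{eq:LP}.
\end{corollary}

\begin{IEEEproof}
An optimal $\bfw$ gives equality throughout~\eqref{eq:chain}. By
Lemma~\ref{lem:pos}, $z(\bfx)>0$ whenever $\bfx=\zero$ or $|\bfx|>r$. Hence
$w_0=1$, and $S_\ell(\bfw)=1$ for $r<\ell\leq n$. Since $n\geq r+2$, we also
have $u_1>0$, so the inequality~\eqref{eq:small} is strict for $\bfu$. Thus
$L(\bfy)<1$ for $|\bfy|>n-r$, which forces $w_k=0$ for $k>n-r$. These are
the conditions that define $\bfw^*$.
\end{IEEEproof}

Uniqueness fails for $n=r+1$. There, one may take $w_0=1$ and spread one
more unit evenly over the words of any single nonzero Hamming weight.

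\subsection{The explicit formula}

The closed form for $\bfw^*$ in~\cite{FVY} can be checked directly. Let
$D_i=0$ for all integers $i<r-1$, let $D_{r-1}=1$, and let
$\sum_{j=0}^{r}D_{i-j}/(r-j)!=0$ for $i\geq r$. For $n>r$ and $k\geq 0$, put
\[
v_k=r!\,k!\sum_{t=0}^{n}\frac{D_{t-k-1}}{t!}.
\]
Then $v_k=0$ for $k>n-r$. For $0\leq k\leq n-r$,
\[
S_{k+r}(\bfv)=r!\sum_{t=0}^{n}\frac{(k+r)!}{t!}
\sum_{j=0}^{r}\frac{D_{t-k-1-j}}{(r-j)!}=1,
\]
because the inner sum is $1/r!$ for $t=k+r$ and is zero otherwise. Hence
$\bfv=\bfv^{(n)}$, and $w_k^*=v_k$ for $1\leq k\leq n$.

\subsection{Asymmetric covering codes}

Following~\cite{CEK02}, let $K^+(n,r)$ be the least number of balls that
cover $\{0,1\}^n$. Writing a bar for the complement of a word, we have
$\overline{\bfx}\in B_r(\boldsymbol{c})$ if and only if
$\overline{\boldsymbol{c}}\in B_r(\bfx)$. So the balls around the words of a
code cover the space exactly when the complemented code meets every ball.
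The linear relaxation of the covering problem therefore has value
$\tau^*(\cH_{n,r})$. Theorem~\ref{thm:main} thus solves for every radius the
relaxation that was solved for $r=1$ in~\cite{ARS03}, and
\[
K^+(n,r)\geq\sum_{k=0}^n\binom{n}{k}w_k^* .
\]

\section{Conclusions and Discussion}\label{sec:conclusion}

We showed that the weights of Fazeli, Vardy, and Yaakobi are optimal for the
$Z$ channel at every length and radius, as they conjectured. The only
nontrivial step is the identity~\eqref{eq:key}. It serves the primal and the
dual program alike, since complementation exchanges balls and in-balls.

The non-binary channel with asymmetric limited-magnitude errors, also
studied in~\cite{FVY}, has a complementation symmetry of the same kind.
However, its reduced program is indexed by compositions rather than by a
single Hamming weight. We do not know whether an analogue
of~\eqref{eq:key} determines its optimum.

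\end{document}
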